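\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\begin{center}
{\large\bf Unitary Virasoro Symmetry of Scale-Invariant Quantum Mechanics}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which scale-invariant quantum Hamiltonians, in any number of
variables, belong to a unitary representation of the full Virasoro algebra,
and with which central charges. For a positive Hamiltonian there is no such
representation in one variable, while in two or more variables there is one
for every central charge $c>0$ allowed in unitary conformal field theory. We
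also prove that a nonzero central charge can never arise from operator
ordering, at any order in $\hbar$, or from differential operators in finitely
many variables.
\end{abstract}

\section{Introduction}

Quantum gravity on $adS_2$ has a Virasoro symmetry \cite{Strom}, while its
conjectured boundary dual \cite{Mald} is a quantum mechanical system, possibly
a Calogero model \cite{GT}. This raises the question of which mechanical
systems can carry the Virasoro algebra. Kumar \cite{K1} showed that every
classical scale-invariant Hamiltonian of one variable does. He quantized a few
cases, always finding zero central charge. He then asked whether the result
extends to many variables, how a general Hamiltonian is to be treated quantum
mechanically, and whether a nonzero central charge can occur.

The classical question is settled. The algebra extends to $w_\infty$
\cite{CKZ,CCM}, and the functions $D^{1+n}H^{-n}$ of the Hamiltonian and the
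dilatation generator give Virasoro generators in any number of variables
\cite{K2}. The most general quantum result we know of is also in \cite{K2}.
There, half of the algebra is obtained when $H$ is invertible, and all of it
when two further operators are invertible. That construction is algebraic, it
does not establish a unitary representation, and it always gives $c=0$.
Generators for the Calogero model in a harmonic potential were found earlier
in \cite{BV}.

Here we solve the unitary problem completely. The answer depends on the
degeneracies $m_+$ and $m_-$ of the positive and negative energy continua. We
find that a unitary Virasoro symmetry exists precisely when $m_+=m_-$, or when
one of these numbers is infinite and the other is zero, and we find all the
allowed central charges in each case. (Any zero-energy states must be
dilatation invariant.) In particular, a free particle in the plane and the
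Calogero model with $N\geq2$ particles carry unitary representations with
$c=\frac12$, with $c=1$, and with every other positive unitary value.

The existence proof rests on the uniqueness of the positive-energy
representation of translations and dilatations \cite{GN}. The resulting
freedom to change the special conformal generator has been used before for
$SL(2,\bR)$ \cite{GLW}; see also \cite{GLP}. The converse rests on the
representation theory of \cite{FQS,CP,MZ}.

We also explain why the earlier constructions all gave $c=0$. Several
obstructions to a central charge are known: for vector fields in at most three
dimensions \cite{ZH}, and for Poisson brackets \cite{PS}. Pham and Tan
\cite{PT} have recently proved that the enveloping algebra at $c\neq0$ is
simple, which excludes realizations in algebras of polynomial growth, such as
differential operators with polynomial coefficients. That growth comparison is
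not available for arbitrary smooth functions on phase space. We prove a
quantitative form of their reduction, by a different argument. From it we
deduce that $c=0$ to all orders in $\hbar$ in any finite number of variables,
and that $c=0$ for differential and pseudodifferential operators with smooth
matrix coefficients and no bound on their orders.

\section{Posing the Quantum Problem}\label{s:pose}

We set $\hbar=1$ until Section \ref{s:order}. A scale-invariant quantum
mechanics is a pair of self-adjoint operators $H$, $D$ on a separable Hilbert
space $\cH\neq0$ such that
\be
e^{isD}He^{-isD}=e^{-s}H ,\qquad s\in\bR .
\label{scale}
\ee
The subspaces $\cH_+$, $\cH_-$ and $\cH_0$ of positive, negative and zero
energy are invariant under dilatations. On $\cH_\pm$ the operators $\log|H|$
and $D$ obey the Weyl relations, so the Stone--von Neumann theorem gives
\be
\cH_\pm=L^2(\bR_+,dE)\otimes\bC^{m_\pm},\qquad H=\pm E,\qquad
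D=i\left(E\partial_E+\tfrac12\right),
\label{normal}
\ee
where $m_\pm\in\{0,1,2,\ldots,\infty\}$. These numbers are the spectral
multiplicities of $H$ on the two half-lines. We write $m_0=\dim\cH_0$.

Our conventions for the conformal algebra are
\be
[D,H]=iH,\qquad [D,K]=-iK,\qquad [H,K]=-2iD .
\label{sl2}
\ee
Let $G$ be the corresponding simply connected group, the universal cover of
$SL(2,\bR)$. The usual hermiticity condition belongs to global time
\cite{K1,CKZ}, so we make the identification
\be
L_0=\tfrac12(H+K),\qquad L_{\pm1}=\tfrac12(H-K)\mp iD .
\label{embed}
\ee

We say that $(H,D)$ has a \emph{unitary Virasoro symmetry} with central charge
$c$ if two conditions hold. First, $H$ and $D$, together with some operator
$K$, are the generators of a unitary representation $U$ of $G$. Second, there
is a dense space $V$ of smooth vectors of $U$, spanned by eigenvectors of
$L_0$, on which (\ref{embed}) extends to a family of operators $L_n:V\to V$
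with
\be
[L_m,L_n]=(m-n)L_{m+n}+\frac{c}{12}(m^3-m)\delta_{m+n,0},\qquad
\langle L_n\phi,\psi\rangle=\langle\phi,L_{-n}\psi\rangle .
\label{vir}
\ee
This is the notion used in conformal field theory, except that we do not
assume $L_0$ to be bounded below or finitely degenerate. Hermiticity makes $c$
real. As in \cite{K1,K2}, only $H$ and $D$ are given and $K$ is part of the
construction. The symmetry is a dynamical one, with conserved charges
$e^{-iHt}L_ne^{iHt}$.

We will use two general facts. In a unitary representation of $G$, a vector
annihilated by $H$ is invariant under all of $G$ \cite{Moore}. A necessary
condition for the symmetry is therefore
\be
D=0\quad\text{on }\cH_0 ,
\label{zero}
\ee
which we assume from now on. By (\ref{normal}), the numbers $(m_+,m_-,m_0)$
then determine the pair $(H,D)$ up to unitary equivalence.

Next, consider a representation of (\ref{vir}) spanned by finite-dimensional
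eigenspaces of $L_0$. The operator
$L_0^2+\frac12(L_1L_{-1}+L_{-1}L_1)$ preserves each eigenspace. By Nelson's
theorem \cite{Nelson}, the conformal subalgebra integrates to a unitary
representation of $G$, for which all these vectors are analytic. If such a
representation occurs inside a larger $V$, its closure is for the same reason
invariant under $U$.

\section{Building the Generators}\label{s:build}

To give $(H,D)$ a Virasoro symmetry, it now suffices to find some
representation of (\ref{vir}) with the same $(m_+,m_-,m_0)$. The unitary map
which identifies the two normal forms (\ref{normal}) then carries the
generators over to $\cH$.

We begin with the relativistic particle. For real $\alpha$ and $\sigma$, let
$T(\alpha,\sigma)$ be the span of the orthonormal functions $e^{ij\theta}$,
$j\in\alpha+\bZ$, with
\be
L_n=e^{-in\theta}\left(-i\partial_\theta-\frac n2+i\sigma n\right).
\label{dens}
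\ee
These operators obey (\ref{vir}) with $c=0$, and for $\sigma=0$ they are the
global time generators of \cite{K1}. The Hamiltonian
$H=L_0+\frac12(L_1+L_{-1})$ is
\be
H=-i\left(f\partial_\theta+\tfrac12f'\right)+\sigma\sin\theta,\qquad
f=1+\cos\theta .
\ee
In terms of $t=\tan(\theta/2)$, this is $-i\partial_t+2\sigma t/(1+t^2)$ on
$L^2(\bR,dt)$. Conjugation by the phase $(1+t^2)^{i\sigma}$ turns it into
$-i\partial_t$. Hence $T(\alpha,\sigma)$ has $(m_+,m_-,m_0)=(1,1,0)$. Direct
sums of these and of trivial representations realize every case with
$m_+=m_-$, at $c=0$.

Now consider positive energy. Let $V(c,h)$ be the irreducible representation
generated by a primary vector of weight $h$, and set
\be
\cC=\left\{1-\frac{6}{\ell(\ell+1)}:\ \ell=3,4,\ldots\right\}\cup[1,\infty).
\ee
If $V(c,h)$ is unitary, then either $c\in\cC$ and $h\geq0$, or $c=h=0$ and the
representation is trivial \cite{FQS}. Conversely, for each $c\in\cC$ it is
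unitary for $h=0$ and for some $h>0$, and for all $h\geq0$ when $c\geq1$
\cite{FQS,GKO}. For $c\neq0$ the degeneracies of its levels are unbounded.
This last fact is standard, and it is rederived independently in Section
\ref{s:count}.

Decompose a unitary $V(c,h)$ with $c\in\cC$ into multiplets of the conformal
subalgebra. There is one invariant vector if $h=0$, and none otherwise. The
other multiplets have lowest weights $h_a>0$. Each contributes at most one
state to each level, so there are infinitely many of them. The multiplet of
lowest weight $h_a$ is realized on $L^2(\bR_+,dE)$ by \cite{DFF}
\be
H=E,\qquad D=i\left(E\partial_E+\tfrac12\right),\qquad
K=-\partial_EE\partial_E+\frac{(h_a-\frac12)^2}{E},
\label{mult}
\ee
acting on the dense space of polynomials times
\be
\psi_a(E)=E^{h_a-1/2}e^{-E}.
\ee
Indeed, (\ref{mult}) obeys (\ref{sl2}), and $L_0\psi_a=h_a\psi_a$,
$L_1\psi_a=0$. It follows that $V(c,h)$ has
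$(m_+,m_-,m_0)=(\infty,0,\delta_{h,0})$. We use one representation with $h>0$
if $m_0=0$, and $m_0$ copies of $V(c,0)$ otherwise. This realizes every case
$(\infty,0,m_0)$, for every $c\in\cC$.

The weights $h_a$ appear in $K$ but not in $H$ or $D$, which is why one
Hamiltonian can accommodate them all. For a free particle in the plane, for
example, we pair the angular momenta with the multiplets $a$ in any one-to-one
way. In each partial wave, the normalized function $\psi_a$ and its
descendants under $L_{-1}$ are identified with the states of multiplet $a$.
All matrix elements of the $L_n$ are then those of $V(c,h)$.

Negative energies are obtained from the reflection
\be
L_n\to-L_{-n},\qquad c\to-c,\qquad H\to-H,\qquad D\to D,
\label{flip}
\ee
which preserves (\ref{vir}) and exchanges $m_+$ with $m_-$.

Finally, any real $c$ can be written as $c_1-c_2$ with $c_1,c_2\geq1$. The
tensor product of $V(c_1,h)$ with the reflection of $V(c_2,h)$ has central
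charge $c$ and Hamiltonian $H_1-H_2$. It contains infinitely many copies of
$L^2(\bR_+^2)$ on which $H=E_1-E_2$, and its only possible zero mode is the
product of the two vacua. Its invariants are therefore
$(\infty,\infty,\delta_{h,0})$. Taking direct sums as before, we realize every
case $(\infty,\infty,m_0)$ for every real $c$.

If we choose $\alpha=0$ in (\ref{dens}), all the representations used in this
section exponentiate to projective unitary representations of the
diffeomorphism group of the circle. For $V(c,h)$ this is the theorem of
\cite{GW}.

\section{The General Case: Which Hamiltonians Are Allowed}\label{s:general}

We now show that no other values of $(m_+,m_-,c)$ are possible. We need two
published results.
\begin{itemize}
\item If a simple Virasoro module is spanned by eigenvectors of $L_0$ and has
one nonzero eigenspace of finite dimension, then all its eigenspaces have
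finite dimension \cite{MZ}.
\item If such a module is unitary, then it is a $V(c,h)$, the reflection of a
$V(c,h)$, or a $T(\alpha,\sigma)$ \cite{CP}.
\end{itemize}
Suppose that $(H,D)$ has a unitary Virasoro symmetry. If $m_+=m_-=\infty$
there is nothing to prove, so by (\ref{flip}) we may assume that $m_-$ is
finite.

We first bound the degeneracy of the negative eigenvalues of $L_0$. Let $\cH'$
be the closed span of $U(G)\cH_-$. A bounded operator on $\cH'$ which commutes
with $U$ preserves $\cH_-$ and is determined by its restriction to $\cH_-$.
That restriction commutes with $H$ and $D$, so in (\ref{normal}) it is an
$m_-\times m_-$ matrix. Hence $\cH'$ is a sum of at most $m_-$ irreducible
representations of $G$. In each of these $L_0$ is nondegenerate \cite{Puk}. On
the orthogonal complement of $\cH'$ we have $H\geq0$, and therefore also
$K=e^{i\pi L_0}He^{-i\pi L_0}\geq0$ and $L_0\geq0$. Writing $V_\mu$ for the
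eigenspace of $L_0$ in $V$, we obtain
\be
\dim V_\mu\leq m_-\qquad\text{for all }\mu<0 .
\label{bound}
\ee

Suppose next that $V_\mu\neq0$ for some $\mu<0$. Choose a minimal nonzero
subspace $W\subset V_\mu$ invariant under all products of $L$'s of total mode
number zero. Let $M$ be the Virasoro module generated by $W$, so that
$M_\mu=W$. A submodule of $M$ is the sum of its $L_0$ eigenspaces, and by
minimality its eigenspace at $\mu$ is $W$ or zero. In the first case the
submodule is $M$. In the second it is orthogonal to $W$, hence by hermiticity
to all of $M$, and so it vanishes. Thus $M$ is simple, and the two results
above apply to it.

The module $M$ cannot be a $V(c,h)$, since these have no negative weights. It
cannot be the reflection of a nontrivial $V(c,h)$, since the unbounded
degeneracies would violate (\ref{bound}). So $M=T(\alpha,\sigma)$, and in
particular $c=0$.

Because the eigenspaces of $M$ are finite-dimensional,
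$V=M\oplus(V\cap M^\perp)$. The closure of $M$ is invariant under $U$, so
removing it leaves a system of the same kind with $m_+$ and $m_-$ each lowered
by one. This can be repeated at most $m_-$ times. We arrive at an orthogonal
decomposition
\be
V=T(\alpha_1,\sigma_1)\oplus\cdots\oplus T(\alpha_j,\sigma_j)\oplus V',
\qquad L_0\geq0\ \text{ on }V',
\label{split}
\ee
in which $j=0$ unless $c=0$.

Let $c=0$. A vector of weight zero in $V'$ is primary, so it generates the
trivial representation. Suppose that $V'$ had a positive weight. Choose
$\psi\neq0$ whose weight $h$ is the least positive weight in its class modulo
$\bZ$. For $n>0$, the vector $L_n\psi$ either vanishes or has weight zero, so
\be
\|L_n\psi\|^2=\langle\psi,L_{-n}L_n\psi\rangle=0 .
\ee
Then $\psi$ is primary with $c=0$ and $h>0$, which unitarity forbids. Hence
all the $L_n$ vanish on $V'$, and $m_+=m_-=j$.

Let $c\neq0$. Then $V=V'$, and by repeated lowering we reach a primary vector.
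It generates a unitary $V(c,h)$, so $c\in\cC$ and $m_+=\infty$. Moreover, on
smooth vectors
\be
H+e^{2s}K=2e^{s}\,e^{isD}L_0e^{-isD}\geq0 .
\ee
Letting $s\to-\infty$ gives $H\geq0$, that is, $m_-=0$.

Together with the previous section, this proves our main result.
\emph{A scale-invariant quantum mechanics has a unitary Virasoro symmetry with
central charge $c$ if and only if $D$ vanishes on the zero-energy states and
one of the following holds:}
\be
\begin{array}{lcl}
m_+=m_-<\infty &\text{and}& c=0,\\[2pt]
m_+=\infty,\ m_-=0 &\text{and}& c\in\cC,\\[2pt]
m_+=0,\ m_-=\infty &\text{and}& -c\in\cC,\\[2pt]
m_+=m_-=\infty &\text{and}& c\in\bR .
\end{array}
\label{main}
\ee

\section{One Variable and Many}\label{s:many}

The criterion can be applied without solving the dynamics. Let $\cH$ be the
space of square-integrable functions on an open cone in $\bR^N$, and let
$\Sigma$ be the intersection of the cone with the unit sphere. Take $D$ to be
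a nonzero multiple of $x\cdot p+p\cdot x$. Let $H$ be any self-adjoint
operator which obeys (\ref{scale}) and has no zero modes.

In the variable $\log|x|$, the operator $D$ generates translations, so its
spectral multiplicity is $\dim L^2(\Sigma)$. Comparison with (\ref{normal})
gives
\be
m_++m_-=\dim L^2(\Sigma)=
\begin{cases}
1&\text{on the half-line},\\
2&\text{on the line},\\
\infty&\text{for }N\geq2 .
\end{cases}
\ee

On the half-line there is therefore never a unitary Virasoro symmetry. On the
line there is one exactly when the energy takes both signs, and then $c=0$.
Thus the relativistic particle $H=p$, quantized in \cite{K1}, is up to unitary
equivalence the only one-variable system in this class which has the symmetry.
For $H=p^2/2$, for $H=|p|$, and for the model of \cite{DFF}, the classical
algebra has no unitary counterpart, whatever $K$ one chooses. This does not
conflict with the free particle generators of \cite{K2}, which do not obey
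$L_n^\dagger=L_{-n}$.

For $N\geq2$ and $H\geq0$ we have $(m_+,m_-)=(\infty,0)$. We conclude that
\emph{every positive scale-invariant Hamiltonian of two or more variables,
without zero modes, has a unitary Virasoro symmetry with central charge $c$
for each $c\in\cC$, and for no other $c$.} No integrability is needed. An
example is the Friedrichs extension of $\frac12p^2+v(x)$, for any potential
$v\geq0$ which is continuous on the cone and homogeneous of degree $-2$. This
includes the repulsive Calogero model.

\section{Isolating the Central Term}\label{s:isolate}

To see why these central charges are not found by ordering classical
generators, we need an algebraic identity. Let $L_n$ and $C$ be elements of
any associative complex algebra. Suppose that they obey the commutation
relations in (\ref{vir}) with $C$ in place of $c$, and that $[C,L_n]=0$. No
hermiticity is assumed. For positive integers $k$ and $\Lambda$, consider
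\be
X=\sum_{1\leq n_1\leq\cdots\leq n_k\leq\Lambda}
u_{n_1\ldots n_k}\,L_{n_1}\cdots L_{n_k},
\label{X}
\ee
where the complex coefficients are not all zero. We will show that
\be
C^k\in\operatorname{span}_{\bC}
\Big\{[L_{y_1},[L_{y_2},\ldots[L_{y_{2k}},X]\ldots]]:\ |y_i|\leq\Lambda+b\Big\},
\label{key}
\ee
where $b=4+4(4k+1)(k-1)$.

That commutators can reduce $X$ to a nonzero central term is the theorem of
\cite{PT}, where it is proved with standard polynomial identities and mode
numbers which are powers of a large base. We need the bound in (\ref{key}),
which is linear in $\Lambda$. Our tool will be finite differences in the mode
numbers, of the kind used in \cite{BF}.

Write $A_y=[L_y,\,\cdot\,]$, and define a function of $2k$ integers by
\be
F(r,s)=A_{r_1}A_{s_1}\cdots A_{r_k}A_{s_k}X .
\ee
We call $(r_a,s_a)$ the $a$th pair. For any one of the variables $y$, let
$S_y$ be the shift $y\to y+1$.

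By the Leibniz rule, $F$ is a sum over the monomials in (\ref{X}) and over all
assignments of the $2k$ commutators to the $k$ factors. A factor which
receives $q\geq1$ commutators becomes
\be
A_{y_1}\cdots A_{y_q}L_n=P(y)\,L_{n+y_1+\cdots+y_q}
+Q(y)\,\delta_{n+y_1+\cdots+y_q,0}\,C,
\ee
where $P$ and $Q$ are polynomials of degree at most $q+2$. Each assignment
therefore contributes a finite sum of terms of the following form: a
polynomial of degree at most $4k$, times a function of the total mode numbers
received by the $k$ factors.

If $y$ and $y'$ are assigned to the same factor, then $S_y$ and $S_{y'}$
change those totals in the same way. So $S_y-S_{y'}$ preserves the form of
each term and lowers the degree of its polynomial. With $J=4k+1$, the operator
\be
\Delta_1=\prod_{a<a'}\ \prod_{y\in\{r_a,s_a\}}\ \prod_{y'\in\{r_{a'},s_{a'}\}}
(S_y-S_{y'})^{J}
\ee
then annihilates every assignment in which two different pairs reach the same
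factor. In the remaining assignments, the $k$ pairs reach disjoint nonempty
sets of factors. As there are only $k$ factors, each factor receives exactly
one whole pair.

The effect of one pair on one factor is
\be
A_rA_sL_n=(s-n)\left[(r-s-n)L_{r+s+n}
+\frac{C}{12}(r^3-r)\,\delta_{r+s+n,0}\right].
\ee
At fixed $r+s$, the first term is quadratic in $r$. The second is quartic,
with leading coefficient $-C/12$. A fourth difference gives
\be
(S_r-S_s)^4A_rA_sL_n=-2C\,\delta_{r+s+n+4,0}.
\ee
Set $\Delta_2=\prod_a(S_{r_a}-S_{s_a})^4$ and $z_a=r_a+s_a$. On a function of
the $z_a$, both $S_{r_a}$ and $S_{s_a}$ act as $S_{z_a}$. Since all the shifts
commute, we find
\be
\Delta_1\Delta_2F=(-2C)^k\,\gamma(z),\qquad
\gamma=\prod_{a<a'}(S_{z_a}-S_{z_{a'}})^{4J}g,
\label{gamma}
\ee
where
\be
g(z)=\sum_{n_1\leq\cdots\leq n_k}u_{n_1\ldots n_k}
\sum_{\pi}\prod_{i=1}^k\delta_{z_{\pi(i)}+n_i+4,0}
\ee
and $\pi$ runs over the permutations of $k$ objects.

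The function $g$ is supported in $[-\Lambda-4,-5]^k$. It is not identically
zero, because its value at $z_i=-n_i-4$ is a positive integer times
$u_{n_1\ldots n_k}$. On the Laurent polynomial $\sum_zg(z)\zeta^{-z}$, the
shift $S_{z_a}$ acts as multiplication by $\zeta_a$. A product of nonzero
Laurent polynomials is nonzero, so $\gamma(z)\neq0$ for some $z$. The operator
in (\ref{gamma}) has degree $4J(k-1)$ in each shift, so this $z$ satisfies
$-\Lambda-b\leq z_a\leq-5$.

Now evaluate (\ref{gamma}) at $r_a=z_a$ and $s_a=0$. The operator
$\Delta_1\Delta_2$ raises each argument by at most $4+2J(k-1)\leq b$. The left
side is therefore a combination of the commutators in (\ref{key}), while the
right side is a nonzero numerical multiple of $C^k$. This proves (\ref{key}).

\section{Operator Ordering and the Central Charge}\label{s:order}

We now restore $\hbar$ and consider $N$ degrees of freedom near a point of
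phase space, which we take as the origin. We allow $\nu\times\nu$ matrix
coefficients, so that spin and finitely many fermions are included. Let $R$ be
the algebra of matrix-valued formal power series in $x$, $p$ and $\hbar$, with
the product of symbols
\be
f\star g=\sum_\alpha\frac{(-i\hbar)^{|\alpha|}}{\alpha!}\,
\partial_p^\alpha f\;\partial_x^\alpha g .
\label{star}
\ee
Let $\cW=R[\hbar^{-1}]$. Suppose that $L_n,C\in\cW$ obey the relations of the
previous section. Each $L_n$ has a pole of finite order in $\hbar$, but we
assume no uniform bound on these orders.

Following \cite{Fed}, give $x$ and $p$ degree one and $\hbar$ degree two. The
product (\ref{star}) is homogeneous for this degree. The series in $R$ which
contain only terms of degree at least $q$ thus form a two-sided ideal $R_q$,
and
\be
\dim R/R_q\leq\nu^2q^{2N+1}.
\label{dim}
\ee

Choose $w\geq0$ such that $L_0,L_{\pm1},L_{\pm2}\in\hbar^{-w}R$. For $n\geq2$
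we have $[L_{\pm n},L_{\pm1}]=\pm(n-1)L_{\pm(n+1)}$, so by induction
\be
L_n\in\hbar^{-w(|n|+1)}R\qquad\text{for all }n .
\label{pole}
\ee

Take $k=2N+2$. There are at least $\Lambda^k/k!$ coefficients in (\ref{X}),
and every monomial there lies in $\hbar^{-wk(\Lambda+1)}R$. Let $q$ be the
largest integer with $\nu^2q^{2N+1}<\Lambda^k/k!$. By (\ref{dim}), we can
choose the coefficients, not all zero, so that
\be
X\in\hbar^{-wk(\Lambda+1)}R_q .
\ee
Equations (\ref{key}) and (\ref{pole}) then give
\be
C^k\in\hbar^{-e}R_q,\qquad e=wk(\Lambda+1)+2wk(\Lambda+b+1).
\ee
Every term of $C^k$ therefore has degree at least $q-2e$. As
$\Lambda\to\infty$, the number $e$ grows at most linearly, while $q$ grows as
$\Lambda^{(2N+2)/(2N+1)}$. Since $C^k$ does not depend on $\Lambda$, it has no
terms at all:
\be
C^{2N+2}=0 .
\label{nil}
\ee
We have shown that \emph{in any realization of the Virasoro algebra in $\cW$,
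the central element is nilpotent. If it is a number, or a Laurent series in
$\hbar$, it vanishes.} For $\nu=1$ the algebra $\cW$ has no zero divisors, so
$C=0$ even if it is not assumed to be a constant. There are three immediate
applications.

First, suppose that the generators are series in $\hbar$ whose coefficients
are smooth functions near some common point of phase space. Taylor expansion
at that point gives a realization in $\cW$. The same holds for any ordering
related to (\ref{star}) by a series in $\hbar$ of differential operators on
symbols, such as $\exp(-\frac{i\hbar}{2}\partial_x\cdot\partial_p)$ for Weyl
ordering. No such ordering, with any quantum corrections to the generators,
produces a central charge at any order in $\hbar$.

Second, suppose that the $L_n$ are differential operators with smooth matrix
coefficients on an open subset of $\bR^N$. Their orders may grow with $n$.
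Expanding the coefficients at a point and replacing $\partial_x$ by $ip/\hbar$
is a homomorphism into $\cW$ which preserves the identity. Hence $c=0$
exactly.

Third, suppose that the $L_n$ are properly supported classical
pseudodifferential operators of integer order, which need obey the algebra
only modulo smoothing operators. Fix $(x_0,\xi_0)$ with $\xi_0\neq0$. Send a
symbol $\sum_ja_j(x,\xi)$, with $a_j$ homogeneous of degree $j$ in $\xi$, to
the Taylor series of $\sum_j\hbar^{-j}a_j(x_0+x,\xi_0+p)$. The composition law
of symbols becomes (\ref{star}), and again $c=0$.

By (\ref{main}), a unitary Virasoro symmetry of a nonzero positive Hamiltonian
has $c\geq\frac12$. Its generators therefore never form a realization of any
of these three kinds.

\section{Counting States}\label{s:count}

The identity (\ref{key}) also gives a short derivation of the familiar fact
that a central charge requires a rapidly growing number of states. The
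argument is modelled on the standard proof of Bernstein's inequality
\cite{Cou}. Consider a nonzero Virasoro module spanned by eigenvectors of
$L_0$ with real eigenvalues. Suppose that the number of states with
$L_0\leq E$ is finite and is $O(E^d)$ for large $E$.

Fix an eigenvector $\psi$ of weight $h$ and an integer $k>2d$. Let $V^\Lambda$
be the span of the states with $L_0\leq h+2k(\Lambda+b)$. The monomials in
(\ref{X}) lower $L_0$, so they preserve $V^\Lambda$. There are at least
$\Lambda^k/k!$ of them, while the operators on $V^\Lambda$ form a space of
dimension $O(\Lambda^{2d})$. For large $\Lambda$ we can therefore choose
coefficients, not all zero, such that $X$ vanishes on $V^\Lambda$. When the
commutators in (\ref{key}) are expanded, the modes to the right of $X$ take
$\psi$ into $V^\Lambda$. Hence $c^k\psi=0$, and $c=0$. In particular, the
level degeneracies of $V(c,h)$ are unbounded for $c\neq0$, as stated in
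Section \ref{s:build}.

Now let $H=\frac12p^2+v(x)$ with $v\geq0$, and suppose that we insist on the
conventional $K=\frac12x^2$. Then $2L_0$ is bounded below by the Hamiltonian
of an $N$-dimensional oscillator, so the number of states is $O(E^N)$ and
$c=0$. This contradicts (\ref{main}). The conventional conformal algebra of
these models thus never extends to a unitary Virasoro symmetry, and the change
of $K$ in (\ref{mult}) cannot be avoided.

\section{Conclusion}

Equation (\ref{main}) is the quantum counterpart of the classical result of
\cite{K1}, valid for any number of variables. It shows that nonzero central
charges do occur in mechanics, and that for a nonzero positive Hamiltonian
unitarity requires one. It also shows that $H$ and $D$ need not determine the
central charge, since a single Hamiltonian can admit every $c\in\cC$.

It was suggested in \cite{K1} that the vanishing of $c$ in the known examples
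might reflect their origin in $adS_2$ gravity. Equation (\ref{nil}) gives a
reason which is independent of any bulk theory. The central charge vanishes
whenever the generators have a semiclassical expansion on a
finite-dimensional phase space.

For holography, this means that the existence of a boundary Virasoro algebra
says little about the dynamics until $K$ is specified. With the conventional
$K$, the models of Section \ref{s:count} are excluded at every finite $N$. Our
obstructions depend on $N$ being finite, and they say nothing against the
large $N$ limit proposed in \cite{GT}. We leave open how a definite central
charge is selected in that limit, and what replaces (\ref{main}) for
superconformal mechanics.

\end{document}
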